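\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
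\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Symplectic periods of finite unitary groups and Ennola duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spherical functions of the Gelfand pair
$(\U_{2n}(\F_q),\Sp_{2n}(\F_q))$ for all $n$ and all prime powers $q$. They
arise from those of $(\GL_{2n}(\F_q),\Sp_{2n}(\F_q))$ by changing $q$ into
$-q$, as predicted by Bannai, Kawanaka and Song. We also identify each of them
with the matrix coefficient of the base change to $\GL_{2n}(\F_{q^2})$ between
the vectors fixed by $\Sp_{2n}(\F_{q^2})$ and by $\GL_{2n}(\F_q)$. Both results
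rest on a vanishing theorem for convolutions with character sheaves of smaller
general linear groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Spherical functions}
Let $q$ be a prime power and $\Bbbk$ an algebraic closure of $\F_q$. Equip
$V=\Bbbk^{2n}$ with a symplectic form $\Omega$ defined over $\F_q$, and write
$g^*$ for the adjoint of $g\in\End(V)$. Let $G=\GL(V)$ and $K=\Sp(V)$. Let $F_0$
be the standard Frobenius and put $F(g)=F_0(g^*)^{-1}$. Then
$G^F=\U_{2n}(\F_q)$ and $K^F=\Sp_{2n}(\F_q)$ form a Gelfand pair. If $\pi$ is an
irreducible unitary representation of $G^F$ with a $K^F$-fixed unit vector $v$,
its spherical function is
\[
\varphi(g)=\langle\pi(g)v,v\rangle .
\]
Knowing these functions amounts to knowing the character table of the Hecke
algebra, or of the association scheme, of $G^F/K^F$.

Put $Q=-q$. Let $F$ act on $M=\Bbbk^\times$ by $\xi\mapsto\xi^Q$, and let $M_r$
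be the group of fixed points of $F^r$. Let $\Theta$ be the direct limit of the
character groups of the $M_r$ with respect to the norm maps. Then $F$ acts on
$\Theta$, and an element $a$ fixed by $F^r$ is the same thing as a character
$\theta_{a,r}$ of $M_r$. We write $d(\xi)$ and $d(a)$ for the sizes of
$F$-orbits. For $A=M$ or $\Theta$, let $\cP_N(A)$ be the set of partition valued
functions $\nu$ on $A$ with $\sum_{\alpha\in A}|\nu(\alpha)|=N$. The irreducible
representations $\pi_\lambda$ of $G^F$ are indexed by the set
$\cP_{2n}(\Theta)^F$ of $F$-invariant functions, cf.\
Subsection~\ref{ss:characters}.

Each Jordan block of $gg^*$ occurs an even number of times. Halving the
multiplicities gives an element of $\cP_n(M)$, the \emph{type} of $gg^*$. In this
way $K^F\backslash G^F/K^F$ is identified with $\cP_n(M)^F$. Take a set of
variables $\bx_\xi$ for each orbit in $M/F$. For a function $f$ on $\cP_n(M)^F$
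put
\[
\ch f=\sum_\nu f(\nu)\prod_{\xi\in M/F}\tP_{\nu(\xi)}(\bx_\xi;Q^{2d(\xi)}),
\qquad \tP_\nu(\bx;t)=t^{-n(\nu)}P_\nu(\bx;t^{-1}),
\]
where $P_\nu$ is the Hall--Littlewood function. Symmetric functions in a second
family of variables $\by_a$, $a\in\Theta/F$, are defined through their power sums
\begin{equation}\label{eq:y}
p_k(\by_a)=\sum_{\xi\in M_r}\theta_{a,r}(\xi)\,p_{r/d(\xi)}(\bx_\xi),
\qquad r=k\,d(a).
\end{equation}
Finally let $J_\mu$ be the integral form of the Macdonald polynomial, let
$\omega$ be the involution $s_\mu\mapsto s_{\mu'}$, and put
\[
\cJ_\mu(\by;t)=t^{-n(\mu)}\,\omega J_{\mu'}(\by;t,t^2).
\]
For $\mu\in\cP_n(\Theta)^F$ we define a function $\Psi_\mu$ on $\cP_n(M)^F$ by
\begin{equation}\label{eq:Psi}
\ch\Psi_\mu=\frac{1}{(Q^2;Q^2)_n}\prod_{a\in\Theta/F}
\cJ_{\mu(a)}(\by_a;Q^{d(a)}).
\end{equation}

\begin{conj}\label{conj}
The spherical functions of $(\U_{2n}(\F_q),\Sp_{2n}(\F_q))$ are the functions
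$\Psi_\mu$, $\mu\in\cP_n(\Theta)^F$.
\end{conj}

With $F_0$ in place of $F$ and $Q=q$, the same formula gives the spherical
functions of the pair $(\GL_{2n}(\F_q),\Sp_{2n}(\F_q))$. This is the theorem of
Bannai, Kawanaka and Song~\cite{BKS}, which we have written in the language of
He~\cite{He}, with transposed partitions. Conjecture~\ref{conj} is the Ennola dual
of their theorem, and goes back to the same work of 1990. The corresponding
conjecture of Ennola on the characters of $\U_n(\F_q)$ was settled by
Kawanaka~\cite{Ka}.

For odd $q$, Henderson~\cite{H4} determined which $\pi_\lambda$ have a
$K^F$-fixed vector. Character sheaves on $G/K$ were studied, again for odd $q$,
by Grojnowski~\cite{Gr}, Henderson~\cite{H1,H2} and Shoji--Sorlin~\cite{SS}. It is
pointed out in~\cite{He} that these sheaves ought to give a characteristic map
for the unitary pair. We are not aware of a proof of Conjecture~\ref{conj} for
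general $n$, although we know the theses~\cite{Gr,H1} only through the accounts
in~\cite{He,SS}.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds for all $n$ and all $q$. More precisely,
\[
\Ind_{K^F}^{G^F}1=\bigoplus_{\mu\in\cP_n(\Theta)^F}\pi_{2\mu},
\]
where $2\mu$ is obtained by doubling every part, and the spherical function of
$\pi_{2\mu}$ is $\Psi_\mu$.
\end{theorem}

The same functions appear on $G^{F^2}=\GL_{2n}(\F_{q^2})$. The irreducible
representations $\Pi_\lambda$ of this group are indexed by
$\cP_{2n}(\Theta)^{F^2}$. If $\lambda$ is $F$-invariant, we call $\Pi_\lambda$ the
base change of $\pi_\lambda$. We say that $g'\in\GL_{2n}(\F_{q^2})$ and
$g\in\U_{2n}(\F_q)$ \emph{match} if $F_0(g'g'^*)^{-1}g'g'^*$ and $gg^*$ are
conjugate in $G$.

\begin{theorem}\label{thm:bc}
Let $\mu\in\cP_n(\Theta)^F$, $\pi=\pi_{2\mu}$ and $\Pi=\Pi_{2\mu}$. Let
$v\in\pi$ and $v',v''\in\Pi$ be unit vectors fixed by $\Sp_{2n}(\F_q)$,
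$\Sp_{2n}(\F_{q^2})$ and $\GL_{2n}(\F_q)$ respectively. Then for all matching $g'$
and $g$ we have
\[
\langle\Pi(g')v',v''\rangle=\langle v',v''\rangle\,\langle\pi(g)v,v\rangle,
\qquad\text{and}\qquad
|\langle v',v''\rangle|^2=\frac{\dim\pi}{\dim\Pi}.
\]
\end{theorem}

The vectors $v'$ and $v''$ exist and are unique up to scalars, cf.\
Subsection~\ref{ss:end}. In particular they are never orthogonal. Over number
fields, the device of pairing the Galois subgroup of $\GL_{2n}$ over a quadratic
extension with a second symmetric subgroup, and matching double cosets that have
the same stabilizers, is used by Xue and Zhang~\cite{XZ} for linear periods.

\begin{remark}
Let $n=q=2$, and let $\mu$ take the value $(1,1)$ at the trivial character. Then
$\ch\Psi_\mu=\frac1{20}p_1(\by_1)^2-\frac14p_2(\by_1)$. The elements $gg^*$ with
$\det g=1$ form three orbits, of sizes $1$, $15$, $20$, on which $\Psi_\mu$ equals
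$1$, $-\frac15$, $\frac1{10}$. This recovers the eigenvalue $-3$ of the strongly
regular graph with parameters $(36,15,6,6)$.
\end{remark}

\subsection{The triangularity}
As in~\cite{BKS}, and in Henderson's treatment~\cite{H3} of
$\GL_n(\F_{q^2})/\GL_n(\F_q)$, the spherical functions are pinned down by
orthogonality together with a triangularity property. Let $S_\mu$ be the function
with
\[
\ch S_\mu=\prod_{a\in\Theta/F}s_{\mu(a)}(\by_a).
\]
We need to show that $S_\mu$ only involves those $\pi_\lambda$ for which
$\lambda(a)$ dominates $2\mu(a)$ for every $a$.

For $\GL_{2n}(\F_q)$ such inequalities come from parabolic induction. The relevant
parabolic subgroups are in general not stable under $F$, so this is not available
for the unitary group. Wave front sets do not suffice either, since they depend on
a single partition of $2n$ in which the various $\lambda(a)$ are merged.

We use the chain $\U_{2n}\supset\U_{2n-1}\supset\cdots$ instead. The restriction
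of $\pi_\lambda$ to $\U_{2n-j}(\F_q)$ has a constituent in whose label the first
$j$ columns of $\lambda(a)$ have been removed. On the other hand $S_\mu$ is the
trace function of an intersection complex. We prove that this complex is killed by
each character sheaf of $\GL_{2n-j}$ induced from a torus in whose label $a$ occurs
too few times. This statement concerns one $a$ at a time and involves no Frobenius
structure. It therefore applies to both theorems, and in every characteristic.

\subsection{Notation and Convention}
Our notation for partitions and symmetric functions is that of~\cite{Ma}. We put
$(t;t)_m=\prod_{i=1}^m(1-t^i)$, and $H_\lambda(t)=\prod(1-t^h)$ where $h$ runs over
the hook lengths of $\lambda$. The Green polynomials are defined by
$p_\rho=\sum_\nu\cG_\rho^\nu(t)\tP_\nu(\bx;t)$. By~\cite[III.7]{Ma},
\begin{equation}\label{eq:green}
\cG_\rho^{(1^m)}(t)=\frac{(t;t)_m}{\prod_i(1-t^{\rho_i})},\qquad
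\sum_\nu\frac{\cG_\rho^\nu(t)\cG_{\tau}^\nu(t)}{a_\nu(t)}
=\frac{\delta_{\rho\tau}z_\rho}{\prod_i(t^{\rho_i}-1)},
\end{equation}
where $a_\nu(t)=t^{|\nu|+2n(\nu)}\prod_i(t^{-1};t^{-1})_{m_i(\nu)}$.

For partition valued functions, $\lambda\geq\kappa$ means that for every $a$ the
partitions $\lambda(a)$ and $\kappa(a)$ have the same size and the first dominates
the second. For a partition $\lambda$ and $j\geq0$ we put
$\sigma_j(\lambda)=\sum_i\max(\lambda_i-j,0)$. Then
\begin{equation}\label{eq:min}
\lambda_1+\dots+\lambda_k=\min_{j\geq0}\big(kj+\sigma_j(\lambda)\big).
\end{equation}

We fix a prime $\ell\nmid q$ and an isomorphism $\Ql\simeq\C$. Intermediate
extensions are shifted so as to sit in degree zero on the open stratum. We identify
$a\in\Theta$ with the Kummer local system $\cL_a$ on $\Gm$ whose trace function for
$F^r$ is $\theta_{a,r}$. For $\ua\in\Theta^N$ we put
$\cL_{\ua}=\cL_{a_1}\boxtimes\dots\boxtimes\cL_{a_N}$.

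A pair $(w,\ua)\in S_N\times\Theta^N$ is \emph{$F$-admissible} if
$(wF)^*\cL_{\ua}\simeq\cL_{\ua}$. We normalize this isomorphism to be the identity
at $1\in\Gm^N$. The entries of $\ua$ along a cycle of $w$ then run through one
$F$-orbit. We let $\rho(a)$ be the partition formed by the lengths, divided by
$d(a)$, of the cycles belonging to the orbit of $a$, and put
\[
p_{w,\ua}=\prod_{a\in\Theta/F}p_{\rho(a)}(\by_a).
\]

\section{Double cosets: the geometric side}

\subsection{Matching of double cosets}
Let
\[
\fX=\{x\in\End(V)\mid \Omega(xu,u)=0\text{ for all }u\in V\},\qquad X=\fX\cap G.
\]
The map $x\mapsto\Omega(x\,\cdot,\cdot)$ identifies $\fX$ with the space of
alternating forms. The group $G$ acts transitively on $X$ by $g\cdot x=gxg^*$, and
$K$ is the stabilizer of $1$. Let $G$ act diagonally on $Z=X\times X$. A point
$(x_1,x_2)$ gives two symplectic forms $\Omega_1,\Omega_2$ related by the operator
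$y=x_1^{-1}x_2$. Its type is defined to be the type of $y$. Its $n$
\emph{eigenvalues} are the roots of $\Pf(\Omega_2-z\Omega_1)$.

We treat two cases, indexed by $e=1,2$. Put $\Gamma_e=G^{F^e}$, $K_e=K^{F^e}$, and
\[
\begin{aligned}
H_1&=K^F, & \Phi_1(x_1,x_2)&=(Fx_1,Fx_2), & \iota_1(g)&=(1,gg^*),\\
H_2&=G^{F_0}, & \Phi_2(x_1,x_2)&=(F_0x_2,F_0x_1), & \iota_2(g)&=(F_0(gg^*),gg^*).
\end{aligned}
\]
The maps $\Phi_1$ and $\Phi_2$ are Frobenius maps of $Z$, compatible with the
Frobenius maps $F$ and $F_0$ of $G$ respectively. Both act on the eigenvalues by
$\xi\mapsto\xi^{-q}$. The map $\iota_e:\Gamma_e\to Z^{\Phi_e}$ identifies
$H_e\backslash\Gamma_e/K_e$ with the set of orbits of $G^F$ (resp.\ $G^{F_0}$) in
$Z^{\Phi_e}$, and it preserves stabilizers.

The next lemma is essentially in~\cite{Kl} and~\cite[\S2.3]{BKS}. We give the
argument in order to cover both Frobenius maps and even $q$.

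\begin{lemma}\label{lem:orbits}
The type is a bijection from the set of $G$-orbits in $Z$ onto $\cP_n(M)$, and all
stabilizers are connected. It induces a bijection
$H_e\backslash\Gamma_e/K_e\to\cP_n(M)^F$. The double coset of type $\nu$ has
$|H_e||K_e|/c_\nu$ elements, where
\[
c_\nu=q^n\prod_{\xi\in M/F}a_{\nu(\xi)}(q^{2d(\xi)}).
\]
\end{lemma}

\begin{proof}
View $V$ as a $\Bbbk[z]$-module through $y$. We have $\Omega_1(y^iu,u)=0$ for all
$i\geq0$. Hence $\Omega_1$ is the residue of a perfect alternating
$\Bbbk[z]$-bilinear pairing with values in $\Bbbk(z)/\Bbbk[z]$. The primary
components of $V$ are mutually orthogonal. In the component of $\xi$, any element
of maximal order $(z-\xi)^i$ belongs to a hyperbolic pair, and such a pair spans an
orthogonal direct summand. Induction gives the classification of the orbits.

If this component has type $\nu$, its hyperbolic pairs of maximal order form an
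irreducible variety of dimension $4|\nu|-\nu_1$, on which its automorphism group
acts transitively. By induction this group is connected of dimension
$3|\nu|+4n(\nu)$. Its reductive quotient, which acts on the graded pieces of the
socle, is $\prod_i\Sp_{2m_i(\nu)}$.

By Lang's theorem each Frobenius stable orbit contains exactly one rational orbit.
Frobenius permutes the factors of the stabilizer in the same way as $F$ permutes the
eigenvalues. Since symplectic groups have a single form over a finite field, the
stabilizer has $c_\nu$ rational points.
\end{proof}

We regard a function on $\cP_n(M)^F$ as a function on either $\Gamma_e$. For both
values of $e$ we have
\begin{equation}\label{eq:inner}
\langle f,f'\rangle:=\sum_\nu\frac{f(\nu)\overline{f'(\nu)}}{c_\nu}
=\frac1{|H_e||K_e|}\sum_{g\in\Gamma_e}f(g)\overline{f'(g)}.
\end{equation}
In particular the number
\begin{equation}\label{eq:mass}
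\mathsf m=\langle1,1\rangle=\frac{|\Gamma_e|}{|H_e||K_e|}
=\frac{Q^{-n}(Q;Q)_{2n}}{(Q^2;Q^2)_n^2}
\end{equation}
does not depend on $e$.

\begin{lemma}\label{lem:inner}
Under $\ch$, the form~\eqref{eq:inner} becomes the tensor product over
$a\in\Theta/F$ of the forms
\[
\langle p_\rho(\by_a),p_\tau(\by_a)\rangle=\delta_{\rho\tau}\,t^{-|\rho|}z_\rho
\prod_i\frac{1-t^{\rho_i}}{1-t^{2\rho_i}},\qquad t=Q^{d(a)}.
\]
The $S_\mu$, $\mu\in\cP_n(\Theta)^F$, form a basis of the functions on $\cP_n(M)^F$.
\end{lemma}

\begin{proof}
Consider all $n$ at once. By~\eqref{eq:green}, we obtain the standard form on the
symmetric algebra of the span of the $p_k(\bx_\xi)$. These generators are orthogonal,
with square norm $k/(q^r(q^{2r}-1))$ where $r=kd(\xi)$. So it is enough to compute
on their span. If $r=kd(a)=ld(b)$, then
\[
\langle p_k(\by_a),p_l(\by_b)\rangle=\frac1{q^r(q^{2r}-1)}
\sum_{i=0}^{r-1}\sum_{\xi\in M_r}\theta_{a,r}(\xi)\overline{\theta_{b,r}(F^i\xi)}.
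\]
The double sum equals $k|M_r|$ if $a$ and $b$ lie in the same orbit, and is zero
otherwise. As $|M_r|/q^r=(Q^r-1)/Q^r$, the formula follows. The group $M_r$ and its
dual have the same number of $F$-orbits, so the $p_k(\by_a)$ are again a basis of
the span of the generators. This gives the last assertion.
\end{proof}

\subsection{The basic sheaves}
Let $Z^{\mathrm{rs}}\subset Z$ be the open set where the $n$ eigenvalues are distinct.
The orderings of the eigenvalues form a connected $S_n$-covering of
$Z^{\mathrm{rs}}$, which maps to $\Gm^n$. For $\ua\in\Theta^n$, pull $\cL_{\ua}$ back
to this covering and push it down to $Z^{\mathrm{rs}}$. Let $\cA_{\ua}$ be the
intermediate extension of the result to $Z$. It is $G$-equivariant, and its restriction
to $\{1\}\times X$ is a complex of the kind considered in~\cite{Gr,SS}.

Let $\mu\in\cP_n(\Theta)$, and choose $\ua$ so that each $a$ occurs $|\mu(a)|$ times.
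The stabilizer $\prod_aS_{|\mu(a)|}$ of $\ua$ acts on $\cA_{\ua}$. Let $E_\mu$ be its
irreducible representation with character $\prod_a\chi^{\mu(a)}$, and let $\cA_\mu$ be
the multiplicity complex of $E_\mu$ in $\cA_{\ua}$. It is the intermediate extension of
an irreducible local system on $Z^{\mathrm{rs}}$.

An $F$-admissible pair $(w,\ua)$ gives an isomorphism
$\Phi_e^*\cA_{\ua}\simeq\cA_{\ua}$ over $Z^{\mathrm{rs}}$, hence over $Z$.

\begin{theorem}\label{thm:trace}
For $e=1,2$, the trace function of $\cA_{\ua}$ on $Z^{\Phi_e}$ defined by $(w,\ua)$ is
$\ch^{-1}(p_{w,\ua})$. If $\mu$ is $F$-invariant, then $\cA_\mu$ has a
$\Phi_e$-structure whose trace function is $S_\mu$.
\end{theorem}

Let $V'$ be a vector space of dimension $N$ and $\ub\in\Theta^N$. The pairs $(h,B)$,
with $B$ a Borel subgroup of $\GL(V')$ and $h\in B$, form a variety which maps to
$\Gm^N$. We let $\cK_{\ub}$ be the direct image on $\GL(V')$ of the pullback of
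$\cL_{\ub}$. To a partition $\mu$ we attach two partitions of $2|\mu|$,
\[
\begin{aligned}
\beta^0(\mu)&=(\mu_1+\mu_2,\ \mu_1+\mu_2,\ \mu_3+\mu_4,\ \mu_3+\mu_4,\ \dots),\\
\beta^1(\mu)&=(2\mu_1,\ \mu_2+\mu_3,\ \mu_2+\mu_3,\ \mu_4+\mu_5,\ \mu_4+\mu_5,\ \dots).
\end{aligned}
\]

\begin{theorem}\label{thm:vanishing}
Let $\mu\in\cP_n(\Theta)$, $a\in\Theta$, and let $\beta$ be $\beta^0(\mu(a))$ or
$\beta^1(\mu(a))$. Let $V=V'\oplus V''$ with $\dim V''=j<2n$, and let $\GL(V')$ act
trivially on $V''$. Suppose that $a$ occurs fewer than $\sigma_j(\beta)$ times in
$\ub\in\Theta^{2n-j}$. Then for all $(x_1,x_2)\in Z$ we have
\[
H^*_c\big(\GL(V'),\ \cK_{\ub^{-1}}\otimes o^*\cA_\mu\big)=0,
\qquad o(h)=(x_1,h\cdot x_2).
\]
\end{theorem}

The proofs of these two theorems occupy Sections~\ref{sec:trace}
and~\ref{sec:vanishing}.

\section{Characters: the spectral side}

\subsection{Irreducible characters}\label{ss:characters}
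Fix $e\in\{1,2\}$. Let $\Gamma_e(N)$ be $\U_N(\F_q)$ if $e=1$, and $\GL_N(\F_{q^2})$
if $e=2$. In this subsection and the next, we put $t=Q^e$, and we define orbits,
$d(\cdot)$, $M_r$, $\bx_\xi$, $\by_a$ and $p_{w,\ub}$ using $F^e$ in place of $F$. The
conjugacy classes of $\Gamma_e(N)$ are indexed by $\cP_N(M)^{F^e}$. For a class function
$f$ put
\[
\ch' f=\sum_\nu f(\nu)\prod_{\xi\in M/F^e}\tP_{\nu(\xi)}(\bx_\xi;t^{d(\xi)}).
\]
We use the following known results, which hold for all $q$.
\begin{enumerate}
\item The Deligne--Lusztig character $R_{w,\ub}$ attached to an $F^e$-admissible pair
satisfies $\ch'R_{w,\ub}=p_{w,\ub}$. The irreducible characters are the $\chi_\lambda$,
$\lambda\in\cP_N(\Theta)^{F^e}$, where
$\ch'\chi_\lambda=\pm\prod_{a\in\Theta/F^e}s_{\lambda(a)}(\by_a)$. See~\cite[IV]{Ma} for
$e=2$, and~\cite{LS,Ka,TV} for $e=1$. With our normalization the trivial character has
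$\lambda(1)=(N)$.
\item The character $R_{w,\ub}$ is the trace function of $\cK_{\ub}$, for the Frobenius
structure which $(w,\ub)$ defines over the regular semisimple
elements~\cite[Theorem~5.5]{Sh}.
\end{enumerate}
The representations $\pi_\lambda$ and $\Pi_\lambda$ of the introduction are those with
character $\chi_\lambda$. By~\eqref{eq:green} and the hook formula for Schur functions,
the value at $1$ of the class function corresponding to $\prod_as_{\lambda(a)}(\by_a)$ is
\begin{equation}\label{eq:degree}
D_\lambda=(t;t)_N\prod_{a\in\Theta/F^e}
\frac{t^{d(a)n(\lambda(a))}}{H_{\lambda(a)}(t^{d(a)})}.
\end{equation}
So $\chi_\lambda(1)=|D_\lambda|$. As a polynomial in $t$, $D_\lambda$ has degree
$\binom N2-\sum_{a\in\Theta}n(\lambda(a)')$.

\subsection{Restriction}
For a partition $\lambda$, let $\lambda^-$ be obtained by deleting its first column.

\begin{lemma}\label{lem:branch}
Let $\lambda\in\cP_N(\Theta)^{F^e}$ and suppose that $\lambda(a)\neq\emptyset$. Then the
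restriction of $\chi_\lambda$ to $\Gamma_e(N-1)$ contains some $\chi_\kappa$ with
$\kappa(a)=\lambda(a)^-$.
\end{lemma}

\begin{proof}
Under $\ch'$, restriction is the operator $\partial$ in the variables $\bx_1$ which sends
$\tP_{\nu\cup(1)}(\bx_1;t)$ to $\tP_\nu(\bx_1;t)$, and kills $\tP_\nu$ when $\nu$ has no
part equal to $1$. We claim that
\begin{equation}\label{eq:partial}
\partial=\sum_{k\geq1}\gamma_{k-1}\,e_k(\bx_1)^\perp .
\end{equation}
Here $\perp$ is the adjoint of multiplication for the Hall inner product, and $\gamma_k$
is the image of $e_k(\bx_1)$ under $p_r\mapsto(t^r-1)p_r$.

Both sides are rational in $t$, so it suffices to prove the claim when $t$ is a prime
power. Then $\gamma_k$ corresponds to the Gelfand--Graev character of $\GL_k(\F_t)$.
By~\eqref{eq:green}, $e_k^\perp$ is the adjoint of multiplication by $\gamma_k$ for the
inner product of class functions, that is, the $k$-th derivative. Thus~\eqref{eq:partial}
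is the formula~\cite[\S13]{Ze} that expresses the restriction from $\GL_N(\F_t)$ to
$\GL_{N-1}(\F_t)$ as the sum over $k\geq1$ of the parabolic inductions of the $k$-th
derivative with the Gelfand--Graev character of $\GL_{k-1}(\F_t)$.

We now pass to the variables $\by_c$. By~\eqref{eq:y}, the coefficient of $p_r(\bx_1)$ in
$p_{r/d(c)}(\by_c)$ is $1$, and
\[
(t^r-1)p_r(\bx_1)=\varepsilon^r\sum_{c\in\Theta/F^e,\ d(c)\mid r}d(c)\,p_{r/d(c)}(\by_c),
\]
where $\varepsilon$ is the sign of $t$. The operator $\sum_kz^ke_k(\bx_1)^\perp$ is the
substitution $p_r(\bx_1)\mapsto p_r(\bx_1)-(-z)^r$. Therefore
\[
\begin{aligned}
\sum_kz^ke_k(\bx_1)^\perp&=\prod_c\sum_k\big(-(-z)^{d(c)}\big)^ke_k(\by_c)^\perp,\\
\sum_kz^k\gamma_k&=\prod_c\sum_k\big(-(-\varepsilon z)^{d(c)}\big)^ke_k(\by_c).
\end{aligned}
\]
By Pieri's rule, the multiplicity of $\chi_\kappa$ in the restriction of $\chi_\lambda$ is
a sum of signs. There is one sign for each $F^e$-invariant $\eta$ such that all
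$\lambda(c)/\eta(c)$ and $\kappa(c)/\eta(c)$ are vertical strips. We exhibit a $\kappa$ for
which there is exactly one $\eta$.

Let $l(c)$ be the number of parts of $\lambda(c)$, and $L=\sum_{c\in\Theta}l(c)$. There are
$|t-1|\geq3$ fixed points of $F^e$ in $\Theta$. Choose two distinct ones $b,b'\neq a$, with
$l(b)\leq l(b')$. As $l(a)\geq1$, we have $L-l(b)-1\geq l(b)$. Let $\kappa(b)$ be
$\lambda(b)$ with a new first column of length $L-l(b)-1$, and let
$\kappa(c)=\lambda(c)^-$ for $c\neq b$. Then $\kappa$ has total size $N-1$. The only
possible $\eta$ is given by $\eta(b)=\lambda(b)$ and $\eta(c)=\lambda(c)^-$ for $c\neq b$.
\end{proof}

\subsection{Macdonald polynomials}
We return to $F$-orbits. Below, $D_{2\mu}$ is given by~\eqref{eq:degree} with $e=1$.

\begin{lemma}\label{lem:Psi}
The functions $\Psi_\mu$, $\mu\in\cP_n(\Theta)^F$, have the following properties.
\begin{enumerate}
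\item $\Psi_\mu$ is a nonzero multiple of $S_\mu$ plus a combination of the $S_\nu$ with
$\nu>\mu$.
\item $\Psi_\mu(1)=1$.
\item They are mutually orthogonal, and
$\langle\Psi_\mu,\Psi_\mu\rangle=\mathsf m/D_{2\mu}$. In particular $D_{2\mu}>0$, so
$D_{2\mu}=\dim\pi_{2\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use~\cite[VI.6, VI.8]{Ma} with parameters $(t,t^2)$, where $t=Q^{d(a)}$ is real and
$|t|>1$. The Macdonald inner product is then positive definite. Let $\mu$ be a partition.
The function $J_{\mu'}$ is $c_{\mu'}s_{\mu'}$ plus lower Schur functions, with
$c_{\mu'}\neq0$. Applying $\omega$ gives (1).

The specialization $p_k\mapsto(1-u^k)/(1-t^{2k})$ sends $J_{\mu'}$ to
$\prod_{(i,j)\in\mu'}(t^{2i-2}-t^{j-1}u)$. Taking the top coefficient in $u$, we see that
$p_k\mapsto1/(1-t^{2k})$ sends $\cJ_\mu$ to $1$. By~\eqref{eq:green}, the value $f(1)$ is
$(Q^2;Q^2)_n$ times the image of $\ch f$ under
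$p_k(\by_a)\mapsto1/(1-Q^{2kd(a)})$. This gives (2).

The form in Lemma~\ref{lem:inner} is $t^{-|\mu|}$ times the Macdonald inner product, and
$\omega$ preserves it. The $J_{\mu'}$ are orthogonal for the latter, with square norm
$c_{\mu'}c'_{\mu'}$. A box of $\mu$ with arm $i$ and leg $l$ contributes
$(1-t^{2i+l+1})(1-t^{2i+l+2})$ to this product, which is therefore $H_{2\mu}(t)$. Since
$n(2\mu)=2n(\mu)$, (3) follows from~\eqref{eq:mass} and~\eqref{eq:degree}.
\end{proof}

\section{Proofs of the main theorems}

In this section we take Theorems~\ref{thm:trace} and~\ref{thm:vanishing} for granted.

\subsection{Triangularity}

\begin{prop}\label{prop:triangular}
Let $e\in\{1,2\}$ and $\mu\in\cP_n(\Theta)^F$. As a function on $\Gamma_e$, $S_\mu$ is a sum
of matrix coefficients of irreducible representations with labels $\lambda\geq2\mu$.
\end{prop}

\begin{proof}
Let $r_\lambda$ be the representation of $\Gamma_e$ with character $\chi_\lambda$. Write
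$S_\mu(g)=\sum_\lambda\Tr(r_\lambda(g)A_\lambda)$, and suppose that $A_\lambda\neq0$. Fix
$a\in\Theta$ and $\delta\in\{0,1\}$, and put $\beta=\beta^\delta(\mu(a))$. We claim that
\begin{equation}\label{eq:sigma}
\sigma_j(\lambda(a))\geq\sigma_j(\beta)\qquad\text{for all }j\geq0.
\end{equation}
The left side vanishes for $j\geq\lambda(a)_1$. The right side is nonincreasing in $j$ and
vanishes for $j\geq2n$. So we may assume that $j\leq\lambda(a)_1$ and $j<2n$. Applying
Lemma~\ref{lem:branch} $j$ times, we find a constituent $\chi_\kappa$ of the restriction of
$\chi_\lambda$ to $\Gamma_e(2n-j)$ with $|\kappa(a)|=\sigma_j(\lambda(a))$.

Suppose that $|\kappa(a)|<\sigma_j(\beta)$. Let $\Gamma'$ be any conjugate of
$\Gamma_e(2n-j)$ in $\Gamma_e$. It is the group of $F^e$-fixed points of a subgroup
$G'=\GL(V')$ as in Theorem~\ref{thm:vanishing}. The character $\chi_\kappa$ is a combination
of characters $R_{w,\ub}$ in which $a$ occurs exactly $|\kappa(a)|$ times in $\ub$. For each
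of them we have
\begin{equation}\label{eq:zero}
\sum_{h\in\Gamma'}\overline{R_{w,\ub}(h)}\,S_\mu(hg)=0,\qquad g\in\Gamma_e.
\end{equation}
Indeed, if $e=1$, the sum is the trace of Frobenius on the cohomology in
Theorem~\ref{thm:vanishing} at the point $\iota_1(g)$, by Theorem~\ref{thm:trace} and the
trace formula.

If $e=2$, identify $\Gamma'$ with the fixed points of $(h_1,h_2)\mapsto(F_0h_2,F_0h_1)$ on
$F_0(G')\times G'$. Then $\overline{R_{w,\ub}}$ is the trace function of the tensor induction
$F_{0*}\cK_{\ub^{-1}}\boxtimes\cK_{\ub^{-1}}$. Tensor this complex with the pullback of
$\cA_\mu$ under $(h_1,h_2)\mapsto(h_1\cdot x_1,h_2\cdot x_2)$, where $(x_1,x_2)=\iota_2(g)$.
The sum is the trace of Frobenius on the compactly supported cohomology of the result. By
Theorem~\ref{thm:vanishing} this cohomology already vanishes on each fibre of the first
projection. So~\eqref{eq:zero} holds in both cases.

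Let $\mathrm{pr}_\kappa$ be the projection of $r_\lambda$ onto its $\chi_\kappa$-isotypic part
for $\Gamma'$. By~\eqref{eq:zero} and the linear independence of matrix coefficients,
$A_\lambda\mathrm{pr}_\kappa=0$. As $\Gamma'$ varies, the images of these nonzero projections
span $r_\lambda$. Hence $A_\lambda=0$, a contradiction. This proves~\eqref{eq:sigma}.

Given $k\geq1$, take $\delta\equiv k\bmod2$. By~\eqref{eq:min} and~\eqref{eq:sigma},
\[
\lambda(a)_1+\dots+\lambda(a)_k\geq\beta_1+\dots+\beta_k=2(\mu(a)_1+\dots+\mu(a)_k).
\]
In particular $|\lambda(a)|\geq2|\mu(a)|$ for all $a$. Both sides sum to $2n$, so they are
equal, and $\lambda\geq2\mu$.
\end{proof}

\subsection{The constituents}
For odd $q$ the following is due to Henderson~\cite[\S2]{H4}. We deduce it for all $q$ from
Proposition~\ref{prop:triangular}.

\begin{prop}\label{prop:constituents}
We have $\Ind_{K^F}^{G^F}1=\bigoplus_{\mu\in\cP_n(\Theta)^F}\pi_{2\mu}$.
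\end{prop}

\begin{proof}
The elements $gg^*$ and $g^*g$ are conjugate. By Lemma~\ref{lem:orbits}, the anti-involution
$g\mapsto g^*$ preserves every double coset, so the induced representation is multiplicity
free. The spherical functions $\varphi_\lambda$ of its constituents form an orthogonal basis
of the functions on $\cP_n(M)^F$, with $\varphi_\lambda(1)=1$ and
$\langle\varphi_\lambda,\varphi_\lambda\rangle=\mathsf m/\dim\pi_\lambda$.

The matrix expressing the $S_\mu$ in this basis is invertible. A nonzero term of its
determinant gives a bijection $\mu\mapsto\lambda[\mu]$ onto the set of constituents, and
$\lambda[\mu]\geq2\mu$ by Proposition~\ref{prop:triangular}. The sum of
$|f(1)|^2/\langle f,f\rangle$ over an orthogonal basis does not depend on the basis.
Comparing the bases $\varphi_\lambda$ and $\Psi_\mu$, we get from Lemma~\ref{lem:Psi} that
\[
\sum_\mu\dim\pi_{\lambda[\mu]}=\sum_\mu\dim\pi_{2\mu}.
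\]
If $\lambda>2\mu$, the polynomial $D_\lambda$ has smaller degree than $D_{2\mu}$. For fixed
$n$ only finitely many polynomials occur. So there is a $q_0(n)$ such that
$\dim\pi_\lambda<\dim\pi_{2\mu}$ whenever $q>q_0(n)$ and $\lambda>2\mu$. For such $q$ we
conclude that $\lambda[\mu]=2\mu$ for all $\mu$.

Now let $q$ be arbitrary. The $R_{w,\ub}$ span the class functions on $G^F$, and
$D_{2\mu}>0$. So we have to prove that
\begin{equation}\label{eq:average}
\sum_{h\in K^F}R_{w,\ub}(h)=c\,|K^F|,
\end{equation}
where $c$ is the sum over $\mu$ of the coefficients of $\prod_as_{2\mu(a)}(\by_a)$ in
$p_{w,\ub}$. Choose a positive even integer $r$ such that $w^r=1$ and $F^r$ fixes all entries
of $\ub$. If $m\equiv1\bmod r$, then $G^{F^m}=\U_{2n}(\F_{q^m})$, and $(w,\ub)$ is
$F^m$-admissible with the same orbits and the same number $c$. By the case already treated,
\[
\Tr\big(F^m,H^*_c(K,\cK_{\ub})\big)=c\,|\Sp_{2n}(\F_{q^m})|
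\]
for all large $m\equiv1\bmod r$. Both sides are finite linear combinations of functions
$m\mapsto\alpha^m$ with $\alpha\neq0$. Hence they agree for all $m\equiv1\bmod r$. The case
$m=1$ is~\eqref{eq:average}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:bc}}\label{ss:end}
We recall two facts about $\GL_{2n}(\F_{q^2})$. The space of $\Sp_{2n}(\F_{q^2})$-fixed
vectors in $\Pi_\lambda$ has dimension one if all parts of all $\lambda(a)$ are even, and is
zero otherwise~\cite[\S4]{BKS}, \cite{IS}. The space of $\GL_{2n}(\F_q)$-fixed vectors has
dimension one if $\Pi_\lambda\circ F\simeq\Pi_\lambda$, that is, if $\lambda$ is $F$-invariant,
and is zero otherwise~\cite{Go}.

For $\mu\in\cP_n(\Theta)^F$ put $f_\mu(g)=\langle\pi_{2\mu}(g)v,v\rangle$ if $e=1$, and
$f_\mu(g)=\langle\Pi_{2\mu}(g)v',v''\rangle$ if $e=2$. By Proposition~\ref{prop:constituents}
and the facts just recalled, in either case the $f_\mu$ form an orthogonal basis of the
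functions on $H_e\backslash\Gamma_e/K_e$.

Let $W_{\geq\mu}$ and $W_{>\mu}$ be the spans of the $S_\nu$ with $\nu\geq\mu$ and $\nu>\mu$
respectively. By Proposition~\ref{prop:triangular} and a comparison of dimensions, they are
also spanned by the corresponding $f_\nu$. So $f_\mu$ spans the orthogonal complement of
$W_{>\mu}$ in $W_{\geq\mu}$. By Lemma~\ref{lem:Psi} the same is true of $\Psi_\mu$, and
$\Psi_\mu(1)=1$. Therefore
\[
f_\mu=f_\mu(1)\,\Psi_\mu .
\]
For $e=1$ this completes the proof of Theorem~\ref{thm:main}. For $e=2$ it gives the first
identity in Theorem~\ref{thm:bc}. Finally, by Schur orthogonality and~\eqref{eq:mass},
\[
\frac{\mathsf m}{\dim\Pi_{2\mu}}=\langle f_\mu,f_\mu\rangle
=|\langle v',v''\rangle|^2\,\frac{\mathsf m}{\dim\pi_{2\mu}},
\]
which is the second identity. \qed

\section{The trace functions}\label{sec:trace}

We prove Theorem~\ref{thm:trace}, first at the nilpotent points of $\fX$ and then by descent.

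\subsection{Lagrangian subspaces}
Applying Lemma~\ref{lem:orbits} to $(1,1+x)$, we see that the $K$-orbits of nilpotent elements
$x\in\fX$ are indexed by the partitions $\nu$ of $n$, and have connected stabilizers. Let
$x\in\fX^{F_0}$ be nilpotent of type $\nu$. Let $N_\kappa^\nu$ be the number of $F_0$-stable and
$x$-stable Lagrangian subspaces on which $x$ has Jordan type $\kappa$.

\begin{lemma}\label{lem:HS}
For every partition $\rho$ of $n$ we have
$\sum_\kappa N_\kappa^\nu\,\cG_\rho^\kappa(q)=\cG_\rho^\nu(q^2)\prod_i(1+q^{\rho_i})$.
\end{lemma}

\begin{proof}
Let $\fo$ be the ring of integers of a local field of characteristic zero with residue field
$\F_q$. The compactly supported $\GL_{2n}(\fo)$-invariant functions on nondegenerate
alternating $2n\times2n$ matrices form a module over the spherical Hecke algebra. Hironaka and
Sato~\cite{HS} (see also~\cite{SV}) identify it with the symmetric Laurent polynomials in
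$\bx=(x_1,\dots,x_n)$. After a rescaling of $\bx$, the characteristic function of the orbit of
type $\nu$ corresponds to $\tP_\nu(\bx;q^2)$, and the Hecke operator of type $\kappa$ acts as
multiplication by $\tP_\kappa(\bx,q\bx;q)$.

Apply this operator to the characteristic function of the unimodular matrices. The value at an
integral lattice $L$ of type $\nu$ is the number of unimodular $L'\supset L$ with $L'/L$ of type
$\kappa$. This is the number of Lagrangian submodules of type $\kappa$ in $L^\vee/L$. Choose
$\fo$ so ramified that its quotient by the $n$-th power of the maximal ideal is
$\F_q[z]/(z^n)$. Then this number is $N_\kappa^\nu$, and so
\[
\tP_\kappa(\bx,q\bx;q)=\sum_\nu N_\kappa^\nu\,\tP_\nu(\bx;q^2).
\]
Multiply by $\cG_\rho^\kappa(q)$ and sum over $\kappa$. The left side becomes
$p_\rho(\bx)\prod_i(1+q^{\rho_i})$, and the lemma follows.
\end{proof}

\subsection{The nilpotent case}
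Let $\cA$ be the intermediate extension to $\fX$ of the direct image of $\Ql$ from the
$S_n$-covering of $\fX^{\mathrm{rs}}$. It carries commuting actions of $S_n$ and $F_0$. The
Fourier transform argument below is that of Henderson~\cite[\S6]{H2}, which we check in all
characteristics.

\begin{prop}\label{prop:nilpotent}
If $x\in\fX^{F_0}$ is nilpotent of type $\nu$, and $w\in S_n$ has cycle type $\rho$, then
$\Tr(wF_0,\cA_x)=\cG_\rho^\nu(q^2)$.
\end{prop}

\begin{proof}
Let $Y$ be the variety of pairs $(x,\Lambda)$ with $x\in\fX$ and $\Lambda$ an $x$-stable
Lagrangian. Let $\widetilde Y$ classify in addition an $x$-stable full flag in $\Lambda$. Let
$\cB$ be the direct image of $\Ql$ under $\widetilde Y\to Y\to\fX$. The first map is locally a
base change of the Grothendieck--Springer map of $\mathfrak{gl}_n$. So $S_n$ acts on $\cB$, and
\begin{equation}\label{eq:B}
\Tr(wF_0,\cB_x)=\sum_\kappa N_\kappa^\nu\,\cG_\rho^\kappa(q).
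\end{equation}

The variety $\widetilde Y$ is a subbundle of the trivial bundle with fibre $\fX$ over the flag
variety of $K$. Its fibre at a flag is the sum of the weight spaces of weight $\geq0$ for a
regular cocharacter of $K$ defining that flag. By the decomposition theorem~\cite{BBD}, $\cB$ is
a sum of shifted simple perverse sheaves. Its Fourier transform is, up to a shift, the direct
image of $\Ql$ from the annihilator subbundle, whose fibres are the positive weight spaces in
$\fX^*$.

In any characteristic we have $\fX\simeq\wedge^2V^*\simeq\wedge^2V\simeq\fX^*$ as
representations of $K$, and elements of positive weight are nilpotent. Hence the Fourier
transform is $K$-equivariant and supported on the nilpotent cone. The number of nonisomorphic
simple summands of $\cB$ is therefore at most the number of partitions of $n$.

Over $\fX^{\mathrm{rs}}$ the space $V$ is an orthogonal sum of $n$ eigenplanes, and a stable
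Lagrangian is a choice of a line in each. So over $\fX^{\mathrm{rs}}$ the $i$-th cohomology sheaf
of $\cB$ is
\begin{equation}\label{eq:coh}
\cA\otimes H^i\big((\mathbb P^1)^n\big),
\end{equation}
with the diagonal actions of $S_n$ and $F_0$. Already for $i=0$ there is one simple summand for
each partition of $n$. Thus every simple summand of $\cB$ has full support. The perverse
cohomology sheaves of $\cB$ are then given, up to shift, by~\eqref{eq:coh} on all of $\fX$. It
follows that
\[
\Tr(wF_0,\cB_x)=\Tr(wF_0,\cA_x)\prod_i(1+q^{\rho_i}).
\]
We conclude by~\eqref{eq:B} and Lemma~\ref{lem:HS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace}}
Let $\cZ_n=[Z/G]$ be the stack of triples $(V,\Omega_1,\Omega_2)$. Let $\cZ_n'$ be its base
change along $\Gm^n\to\Gm^n/S_n$, and let $\cI$ be the intersection complex of $\cZ'_n$. Since
$\cZ_n'\to\cZ_n$ is finite, $\cA_{\ua}$ is the direct image of $\cI\otimes\cL_{\ua}$.

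Let $r_1,r_2,\dots$ be the cycle lengths of $w$. The fixed points $s=(s_i)$ of $wF$ on $\Gm^n$
form the group $\prod_iM_{r_i}$. The trace function of $\cL_{\ua}$ on it is a product
$\theta(s)$ of characters $\theta_{a,r_i}(s_i)$. So the trace of $\cA_{\ua}$ at a point
$\zeta\in Z^{\Phi_e}$ of type $\nu$ is
\[
\sum_s\theta(s)\Tr\big(w\Phi_e,\cI_{(\zeta,s)}\big),
\]
where $s$ runs over the fixed points lying above the eigenvalues of $\zeta$. Let $\tau(\xi)$ be
the partition whose parts are the $r_i/d(\xi)$ with $s_i$ in the orbit of $\xi$. Expanding
$p_{w,\ua}$ by~\eqref{eq:y}, we see that the first assertion of the theorem follows from
\begin{equation}\label{eq:stalk}
\Tr\big(w\Phi_e,\cI_{(\zeta,s)}\big)=\prod_{\xi\in M/F}\cG_{\tau(\xi)}^{\nu(\xi)}(q^{2d(\xi)}).
\end{equation}

A factorization of $\Pf(\Omega_2-z\Omega_1)$ into coprime factors determines a decomposition of
$V$ which is orthogonal for both forms. Hence the direct sum map
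$\prod_{\xi\in M}\cZ_{|\nu(\xi)|}\to\cZ_n$ is \'etale on the locus where the summands have
disjoint sets of eigenvalues. Direct sums commute with $\Phi_e$. So $\cI_{(\zeta,s)}$ is a tensor
product over $\xi\in M$, and Frobenius permutes the factors in each $F$-orbit cyclically. This
reduces~\eqref{eq:stalk} to the case of a single eigenvalue $\xi$, with $\Phi_e$ replaced by
$\Phi_e^d$, $d=d(\xi)$, and with $w$ of cycle type $\tau(\xi)$.

If $d$ is even, then $\Phi_e^d$ is the standard Frobenius over $\F_{q^d}$. The map
$(V,\Omega_1,\Omega_2)\mapsto(V,\Omega_1,y-\xi)$ is an open immersion into $[\fX/K]$ defined over
this field, and Proposition~\ref{prop:nilpotent} applies.

If $d$ is odd, we replace $q$ by $q^d$ and assume that $d=1$, so that $\xi^{q+1}=1$. Choose
$\eta\neq\xi$ with $\eta^{q+1}=1$, and $c,c'$ with $c^{q-1}=-\xi$ and $c'^{\,q-1}=-\eta$. Then
\[
u(z)=\frac{c\,(z-\xi)}{c'(z-\eta)}
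\]
satisfies $u(z^{-q})=u(z)^q$. On the open substack where $\eta$ is not an eigenvalue, we map
$(V,\Omega_1,\Omega_2)$ to
\[
(V,\ \Omega_1,\ u(y))\quad\text{if }e=1,\qquad
(V,\ c'(\Omega_2-\eta\Omega_1),\ u(y))\quad\text{if }e=2.
\]
These are open immersions into $[\fX/K]$. They carry $\Phi_e$ to $F_0$. For $e=1$ this is the
identity $u(F_0(x)^{-1})=F_0(u(x))$ on $X$. For $e=2$ it holds because
$c(\Omega_2-\xi\Omega_1)$ and $c'(\Omega_2-\eta\Omega_1)$ each intertwine $\Phi_2$ with $F_0$. In
both cases the eigenvalues are transformed by $u$, so the $S_n$-coverings correspond, and $\zeta$
goes to a nilpotent element of type $\nu(\xi)$. Proposition~\ref{prop:nilpotent} now
gives~\eqref{eq:stalk}.

It remains to treat $\cA_\mu$. Write $\cA_{\ua}=\bigoplus_\nu E_\nu\otimes\cA_\nu$, where
$\nu\in\cP_n(\Theta)$ satisfies $|\nu(a)|=|\mu(a)|$ for all $a$. The $w$ for which $(w,\ua)$ is
$F$-admissible form a coset of the stabilizer of $\ua$. The corresponding Frobenius structures
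permute the summands, and only the $F$-invariant $\nu$ contribute to the trace. For such $\nu$
the tensor factors of $E_\nu$ in each orbit are permuted cyclically. So $\cA_\nu$ has a
$\Phi_e$-structure, independent of $w$, whose trace function $T_\nu$ satisfies
\[
\prod_{a\in\Theta/F}p_{\rho(a)}(\by_a)=p_{w,\ua}
=\sum_\nu\ \prod_{a\in\Theta/F}\chi^{\nu(a)}(\rho(a))\ \ch T_\nu .
\]
All families of partitions $\rho(a)$ of $|\mu(a)|$ occur as $w$ varies. Since
$p_\rho=\sum_\nu\chi^\nu(\rho)s_\nu$, we obtain $T_\nu=S_\nu$. \qed

\section{The vanishing theorem}\label{sec:vanishing}

No Frobenius structure is used in this section. We keep the notation of
Theorem~\ref{thm:vanishing}.

\subsection{Two flags}
Let $0=E_0\subset\dots\subset E_{2n-j}=V'$ be a full flag with stabilizer $B\subset\GL(V')$. Let
$0=W_0\subset W_1\subset\dots\subset V$ be any flag, with stabilizer $P\subset G$. We say that
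$i$ is \emph{linked} to $s$ if
\[
E_i\cap W_s\not\subset E_{i-1}+W_{s-1}+V''.
\]

\begin{lemma}\label{lem:flags}
\begin{enumerate}
\item Each $i$ is linked to at most one $s$.
\item At least $\dim(W_s/W_{s-1})-j$ indices $i$ are linked to a given $s$.
\item If $i$ is linked to $s$, then $B\cap P$ has a cocharacter of weight one on $E_i/E_{i-1}$ and
on $\det(W_s/W_{s-1})$, which acts trivially on all other graded pieces of both flags.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ is linked to $s$, then $E_i\subset E_{i-1}+W_s$. So $i$ is not linked to any larger index,
which gives (1). For (3), choose $u\in E_i\cap W_s$ and a linear form $f$ with $f(u)=1$ that
vanishes on $E_{i-1}+W_{s-1}+V''$. The cocharacter $z\mapsto1+(z-1)\,u\otimes f$ has the required
properties.

For (2), put $D_i=(E_i+V'')\cap W_s$. These spaces increase to $W_s$ in steps of dimension at most
one. Let $C_i$ and $C_i'$ be the images of $D_i$ in $W_s/W_{s-1}$ and in $V/V'$. The first chain
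jumps exactly $\dim(W_s/W_{s-1})-\dim C_0$ times, and the second at most $j-\dim C_0'$ times. As
$D_0\subset V''$ injects into $V/V'$, we have $\dim C_0'\geq\dim C_0$. So there are at least
$\dim(W_s/W_{s-1})-j$ indices $i$ with $C_i\neq C_{i-1}$ and $C_i'=C_{i-1}'$.

For such an $i$, take $u\in D_i\setminus D_{i-1}$. After subtracting an element of $D_{i-1}$ we
have $u\in V'$, so $u\in E_i\cap W_s$. If $u$ belonged to $E_{i-1}+W_{s-1}+V''$, it would belong
to $D_{i-1}+W_{s-1}$, and we would have $C_i=C_{i-1}$. Hence $i$ is linked to $s$.
\end{proof}

\subsection{Isotropic flags}
We distribute the parts of all the partitions $\mu(c)$, $c\in\Theta$, into groups numbered
$0,\dots,r$. If $\beta=\beta^0(\mu(a))$, the group numbered $0$ is empty and the parts of $\mu(a)$
are grouped in consecutive pairs. If $\beta=\beta^1(\mu(a))$, the group numbered $0$ consists of
$\mu(a)_1$, and the remaining parts of $\mu(a)$ are grouped in consecutive pairs. A part equal to
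zero is added if needed. For $c\neq a$, each part of $\mu(c)$ forms a group by itself. Let $m_i$ be
the sum of the parts in the $i$-th group, and let $c_i\in\Theta$ be the element they come from,
with $c_0=a$.

Consider isotropic flags $0=V_0\subset\dots\subset V_r$ with $\dim V_i/V_{i-1}=m_i$, so that
$\dim V_r^\perp/V_r=2m_0$. Let $\widetilde X$ be the variety of pairs $(x,V_\bullet)$ where
$x\in X$ stabilizes such a flag. It is smooth, and the projection $\varpi:\widetilde X\to X$ is
proper. On $\widetilde X$ we have the local system
\[
\cE=\cL_{c_0}\big(\Pf(x|V_r^\perp/V_r)\big)\otimes
\bigotimes_{i=1}^r\cL_{c_i}\big(\det(x|V_i/V_{i-1})\big),
\]
where the Pfaffian is normalized by $\Pf(1)=1$.

\begin{lemma}\label{lem:summand}
Up to a shift, the restriction of $\cA_\mu$ to $\{1\}\times X$ is a direct summand of
$R\varpi_*\cE$.
\end{lemma}

\begin{proof}
Since $Z=G\times^KX$, this restriction is the intermediate extension of an irreducible local system
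on $X^{\mathrm{rs}}$. By the decomposition theorem, it is enough to find that local system in a
cohomology sheaf of $R\varpi_*\cE$ over $X^{\mathrm{rs}}$.

A point of the fibre above $x\in X^{\mathrm{rs}}$ consists of a distribution of the $n$ eigenplanes
into sets of sizes $m_0,\dots,m_r$, together with a line in each plane outside the set numbered $0$.
If $m=m'+m''$, then $H^{2m''}((\mathbb P^1)^m)$ is the permutation representation of $S_m$ on the
subsets of size $m''$. We apply this to the groups with two parts. We find that some cohomology sheaf
contains the invariants in $\cA_{\ua}|_{X^{\mathrm{rs}}}$ of the Young subgroup
$\prod_{c,i}S_{\mu(c)_i}$. The lemma follows because $E_\mu$ has a nonzero vector fixed by this
subgroup.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}
The complex $\cA_\mu$ is $G$-equivariant and the decomposition $V=V'\oplus V''$ is arbitrary, so we
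may assume that $x_1=1$. By Lemma~\ref{lem:summand} we may replace $\cA_\mu$ by $R\varpi_*\cE$. By
proper base change we are then computing the compactly supported cohomology of a rank one local system
on
\[
\{(h,B,V_\bullet)\mid h\in B,\ (h\cdot x_2,V_\bullet)\in\widetilde X\}.
\]
It suffices to prove the vanishing on each fibre $Y$ of the projection to $(B,V_\bullet)$.

Let $W_\bullet$ be the flag formed by the $V_i$ and the $V_i^\perp$, and let $P$ be its stabilizer in
$G$. Give the label $c_i$ to $V_i/V_{i-1}$ and to $V_{i-1}^\perp/V_i^\perp$, and the label $c_0$ to
$V_r^\perp/V_r$. The dimensions of the graded pieces with label $a$ are exactly the parts of $\beta$.

The group $P$ is stable under $p\mapsto p^*$, and an element of $X$ stabilizes $V_\bullet$ if and only
if it lies in $P$. So $P$ acts on $X\cap P$. For $p\in P$ and $x\in X\cap P$ we have
\[
\begin{aligned}
\det(p\cdot x|V_i/V_{i-1})&=\det(p|V_i/V_{i-1})\det(p|V_{i-1}^\perp/V_i^\perp)\det(x|V_i/V_{i-1}),\\
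\Pf(p\cdot x|V_r^\perp/V_r)&=\det(p|V_r^\perp/V_r)\Pf(x|V_r^\perp/V_r).
\end{aligned}
\]
Thus under $P$ the local system $\cE$ transforms by the tensor product of the $\cL_c(\det)$, taken over
the graded pieces of $W_\bullet$ with their labels $c$.

By Lemma~\ref{lem:flags}(1) and (2), at least $\sigma_j(\beta)$ indices $i$ are linked to a graded piece
with label $a$. By the assumption on $\ub$, one of them has $b_i\neq a$. The cocharacter of $B\cap P$
given by Lemma~\ref{lem:flags}(3) acts on $Y$ by left multiplication. Under this action our local system
transforms by the nontrivial Kummer local system $\cL_{ab_i^{-1}}$.

Let $\mathsf H$ be the compactly supported cohomology of $Y$ with these coefficients. Pull the local system
back along the action map $\Gm\times Y\to Y$ and push it forward to $\Gm$. The result is the constant sheaf
$\mathsf H$, and it is also $\cL_{ab_i^{-1}}\otimes\mathsf H$. Hence $\mathsf H=0$. \qed

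\end{document}
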